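\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{enumerate}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\EE}{\mathbb E}
\newcommand{\ee}{\mathrm e}

\title[Counting parabolic double cosets]{Counting parabolic double cosets: closed formulas, complexity, and asymptotics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $c_w$ be the number of distinct parabolic double cosets of a Coxeter group with minimal element $w$. Billey, Konvalinka, Petersen, Slofstra, and Tenner computed $c_w$ with a finite automaton, in linear time for almost all permutations $w$. We give a closed formula for $c_w$, valid in every Coxeter group, and use it to settle the worst case. Computing $c_w$ for $w\in S_n$ is $\#\mathrm P$-complete, and takes exponential time under the counting exponential time hypothesis. On the other hand, $c_w$ has a deterministic fully polynomial approximation scheme in all finite and affine Coxeter groups. We also find generating functions and complete asymptotic expansions for the total number of parabolic double cosets in types $A$, $B$, and $D$. This extends work of Browning, who obtained a formula and the leading asymptotic term in type $A$.
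\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Two subgroups $H$ and $H'$ of a group $G$ cut it into double cosets $HgH'$. When $G$ is finite and the subgroups are fixed, character theory counts the pieces. A different problem arises when $H$ and $H'$ range over a family of subgroups, because one subset of $G$ may then be a double coset for many pairs $(H,H')$.

This article treats that problem for the parabolic subgroups $W_I=\langle I\rangle$, $I\subseteq S$, of a Coxeter system $(W,S)$ of finite rank. The \emph{parabolic double cosets} $W_IwW_J$ govern multiplication in Solomon's descent algebra \cite{So}, and in the symmetric group they are encoded by contingency tables \cite{DG}. Taken once for each pair $(I,J)$, they are the faces of Petersen's two-sided Coxeter complex \cite{Pe}; see \cite{Sch} for related counts in types $A$ and $B$. We want to count each of them just once, and we sort them by their unique elements of minimal length.

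\begin{defn}
For $w\in W$, let $c_w$ be the number of distinct parabolic double cosets whose minimal element is $w$. For finite $W$, let $p(W)=\sum_{w\in W}c_w$.
\end{defn}

Billey, Konvalinka, Petersen, Slofstra, and Tenner \cite[Theorems 1.2 and 1.6]{BKPST} expressed $c_w$ as a sum of products of sequences that are generated by a finite automaton. For $S_n$ the sum runs over all sets of certain ascents, called tethers. For other groups there is a further sum over labelings at the so-called wharfs, which come from branch points and cycles of the Coxeter graph. A random permutation rarely has a tether, so the formula is fast for almost all $w\in S_n$, but in the worst case it has exponentially many terms. Browning \cite{Br} later gave a polynomial-time formula for $p(S_n)$ and proved the asymptotic estimate for it conjectured in \cite{BKPST}. His results do not cover the individual numbers $c_w$, or groups other than $S_n$.

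Our first result needs no automaton and no wharfs. Take disjoint copies of the subgraphs of the Coxeter graph induced on the left ascents and on the right ascents of $w$. Glue the right ascent $s$ to the left ascent $wsw^{-1}$ whenever $wsw^{-1}\in S$. The resulting graph $\Gamma_w$ appears in \cite[Section 5]{BKPST}. Write $V_L$ and $V_R$ for its sets of left and right ascents, and put $K=V_L\cap V_R$. For $X\subseteq K$, let $\kappa(X)$ be the number of connected components of $X$. Let $\partial_LX$ and $\partial_RX$ be the sets of vertices adjacent to $X$ in $V_L\setminus X$ and in $V_R\setminus X$, respectively.

\begin{thm}\label{thm:formula}
For every Coxeter system of finite rank and every $w\in W$,
\[
c_w=\sum_{(X,Y)}(-1)^{\kappa(X\cup Y)}\,2^{\,|V_L|+|V_R|-2|X\cup Y|-|\partial_LX|-|\partial_RY|},
\]
where $(X,Y)$ runs over the ordered pairs of disjoint subsets of $K$ with no edge between them. If the Coxeter graph is a forest and $w$ has $\tau$ tethers, then $c_w$ can be found from $\Gamma_w$ with $O(2^\tau|S|)$ arithmetic operations.
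\end{thm}

One would like to remove the factor $2^\tau$ too, and so have a polynomial-time method for every $w$. Under standard hypotheses this is impossible, already in the symmetric group. It becomes possible if a small relative error is allowed.

\begin{thm}\label{thm:complexity}
\leavevmode
\begin{enumerate}[(a)]
\item Computing $c_w$ for $w\in S_n$ is $\#\mathrm P$-complete under polynomial-time Turing reductions. If the counting exponential time hypothesis holds, then for some $\varepsilon>0$ it cannot be done in time $O(2^{\varepsilon n})$.
\item There is a deterministic algorithm that, given $\Gamma_w$ for any element $w$ of a finite or affine Coxeter group, and given $0<\varepsilon<1$, computes $c_w$ with relative error at most $\varepsilon$ in time polynomial in $|S|$ and $1/\varepsilon$.
\item For arbitrary Coxeter graphs, approximating $c_w$ within a factor of two is $\mathrm{NP}$-hard, even when $w$ is the identity.
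\end{enumerate}
\end{thm}

The idea behind Theorem~\ref{thm:formula} also lets us sum over $w$. For the symmetric groups, with $u=t^2/(1-t)$, it gives the coefficientwise identity
\[
\sum_{n\ge0}p(S_n)\,t^n=\sum_{r,c\ge0}\frac{1}{(1-t)^{rc}\,(2+cu)^{r+1}\,(2+ru)^{c+1}}.
\]
Theorem~\ref{thm:gf} contains this identity and its analogues in types $B$ and $D$. They lead to the following result.

\begin{thm}\label{thm:asymptotics}
Let $W_n$ be $S_n$, $B_n$, or $D_n$, and put $\lambda=\log2$. Then $p(W_n)$ can be computed in time polynomial in $n$. For each of the three families there are constants $C,\mu_1,\mu_2,\ldots$ such that, for every $q\ge1$,
\[
p(W_n)=C\,\frac{|W_n|}{\lambda^{2n}}\left(1+\frac{\mu_1}{n}+\cdots+\frac{\mu_{q-1}}{n^{q-1}}+O(n^{-q})\right).
\]
The leading constants are, respectively,
\[
C_A=\frac{\ee^{-\lambda^2/2}}{4\lambda^2},\qquad
C_B=\frac{\ee^{-\lambda^2/4}}{2\lambda^2},\qquad
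C_D=\frac{(\sqrt2-\lambda)^2\,\ee^{-\lambda^2/4}}{\lambda^2}.
\]
For $S_n$ we have $\mu_1=\frac12\lambda^2-\lambda^3-\frac{11}{12}\lambda^4+\frac14\lambda^5$.
\end{thm}

For $S_n$, polynomial-time computability and the constant $C_A$ are due to Browning \cite{Br}, who also predicted a correction of order $1/n$ from numerical data.

Section~\ref{sec:background} collects the results that we quote. Theorem~\ref{thm:formula} is proved in Section~\ref{sec:formula}, by a sign-reversing involution. Section~\ref{sec:complexity} proves Theorem~\ref{thm:complexity}, and Section~\ref{sec:classical} treats the three classical families.

\section{Background}\label{sec:background}

We refer to \cite{GP} for the basic theory of Coxeter groups. A set of vertices of a graph is identified with the subgraph it induces, and its \emph{components} are its connected components. The symbol $[P]$ is $1$ if the statement $P$ holds and $0$ otherwise.

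\subsection{Lex-minimal presentations}

A generator $s$ is a \emph{right ascent} of $w$ if $\ell(ws)>\ell(w)$, and a \emph{left ascent} if $\ell(sw)>\ell(w)$. Conjugation preserves orders, so the two graphs glued to form $\Gamma_w$ have the same edges on $K$. Following \cite{BKPST}, we call the vertices in $K$ \emph{small} and the other vertices of $\Gamma_w$ \emph{large}. A large ascent is a \emph{float}, a \emph{rope}, or a \emph{tether} according as it is adjacent to zero, one, or several small ascents.

By a \emph{pair} we mean $(I,J)$ with $I\subseteq V_L$ and $J\subseteq V_R$. These are exactly the choices for which $w$ is minimal in $W_IwW_J$. Unions and intersections are taken in $\Gamma_w$; in particular $I\cap J\subseteq K$.

\begin{thm}[{\cite[Theorem 4.9]{BKPST}}]\label{thm:lex}
Each parabolic double coset with minimal element $w$ equals $W_IwW_J$ for exactly one pair $(I,J)$ such that
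\begin{enumerate}[(i)]
\item no component of $I$ lies in $J$, and no component of $J$ lies in $I$; and
\item every component of $I$ that lies in $K$ meets $J$ or is adjacent to $J$.
\end{enumerate}
\end{thm}

Such pairs are called \emph{lex-minimal}. Thus $c_w$ is the number of lex-minimal pairs.

\subsection{Pairs of faces}\label{sub:faces}

Let $W$ be finite. The faces of its reflection arrangement are the translates of the faces $F_I$ of the fundamental chamber, where $F_I$ has stabilizer $W_I$ and is fixed pointwise by it. Every $W$-orbit of ordered pairs of faces contains exactly one pair $(F_I,wF_J)$ with $w$ minimal in $W_IwW_J$. For such $w$, Kilmoyer's theorem \cite[Theorem 2.1.12]{GP} states that
\begin{equation}\label{eq:kilmoyer}
W_I\cap wW_Jw^{-1}=W_{I\cap wJw^{-1}},
\end{equation}
where $I$ and $J$ are regarded as subsets of $S$.

\subsection{Counting independent sets}

Let $i(H)$ be the number of independent sets of a graph $H$. The \emph{counting exponential time hypothesis} $\#\mathrm{ETH}$ asserts that, for some $\varepsilon>0$, no deterministic algorithm counts the solutions of $n$-variable 3-SAT instances in time $O(2^{\varepsilon n})$.

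\begin{thm}[{\cite{Gr} and \cite[Theorem 3]{BDR}}]\label{thm:IS}
Computing $i(H)$ is $\#\mathrm P$-hard for graphs of maximum degree at most $3$. If $\#\mathrm{ETH}$ holds, then there are $\Delta$ and $\delta>0$ such that $i(H)$ cannot be computed in time $O(2^{\delta|V(H)|})$ for graphs of maximum degree at most $\Delta$.
\end{thm}

\section{Parabolic double cosets with a fixed minimal element}\label{sec:formula}

\subsection{A signed count}

Lex-minimality treats left and right differently. We trade it for a weight that is symmetric and that factors over the components of $I\cap J$.

\begin{defn}
The \emph{sign} of a pair $(I,J)$ is
\[
\sigma(I,J)=\prod_Z\bigl(1-[Z\text{ is a component of }I]-[Z\text{ is a component of }J]\bigr)\in\{0,1,-1\},
\]
where $Z$ runs over the components of $I\cap J$.
\end{defn}

\begin{prop}\label{prop:sign}
For every set $U$ of vertices of $\Gamma_w$, the number of lex-minimal pairs with $I\cup J=U$ is $\sum_{I\cup J=U}\sigma(I,J)$. In particular, $c_w=\sum_{(I,J)}\sigma(I,J)$.
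\end{prop}

\begin{proof}
Call a component $Z$ of $I$ \emph{loose} if $Z\subseteq K$, no vertex of $J\setminus Z$ is adjacent to $Z$, and $Z\cap J$ is either empty or all of $Z$. Suppose that the pair has a loose component, and let $Z$ be the first one in some fixed order on vertex sets. Replace $J$ by its symmetric difference with $Z$. This inserts or deletes $Z$ as a component of both $J$ and $I\cap J$, and it changes no other component of these sets. Hence it multiplies $\sigma$ by $-1$. It preserves $I\cup J$ and the set of loose components, so it is an involution. The pairs with a loose component therefore contribute zero.

By Theorem~\ref{thm:lex}, a lex-minimal pair has no loose component. Now take any pair without one. It satisfies (ii). Moreover $I$ and $J$ have no common component, so every factor of $\sigma(I,J)$ is $0$ or $1$. A component of $I$ lies in $J$ precisely when it is also a component of $I\cap J$, and likewise with $I$ and $J$ exchanged. Thus $\sigma(I,J)$ is $1$ if (i) holds and $0$ otherwise.
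\end{proof}

\subsection{The closed formula}

\begin{proof}[Proof of Theorem~\ref{thm:formula}]
Expand the product defining $\sigma(I,J)$. In a given term, let $X$ be the union of the components $Z$ for which the second summand is chosen, and let $Y$ be the union of those for which the third is chosen. Proposition~\ref{prop:sign} shows that $c_w$ is the sum of $(-1)^{\kappa(X\cup Y)}$ over all quadruples $(I,J,X,Y)$ such that
\begin{equation}\label{eq:quad}
\begin{gathered}
X\text{ and }Y\text{ are disjoint subsets of }I\cap J,\\
\text{no edge joins }X\text{ to }I\setminus X,\quad\text{and no edge joins }Y\text{ to }J\setminus Y.
\end{gathered}
\end{equation}
These conditions force $(X,Y)$ to be as in the theorem. Given such $(X,Y)$, the set $I$ must contain $X\cup Y$ and avoid $\partial_LX$, which leaves $2^{|V_L|-|X\cup Y|-|\partial_LX|}$ choices. The choices of $J$ are counted in the same way, and the formula follows.

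Now suppose that the Coxeter graph is a forest. Then $\Gamma_w$ has $O(|S|)$ edges and $K$ is a forest. So $(-1)^{\kappa(X\cup Y)}$ is the product of a factor $-1$ for each vertex and each edge of $X\cup Y$. A quadruple gives each vertex one of at most six states, recording its membership in $I,J,X,Y$. The conditions \eqref{eq:quad} only constrain single vertices, and edges with an endpoint in $K$.

Fix the states of the tethers in one of the $2^\tau$ possible ways. Each float contributes a factor $2$. The small ascents and ropes form a forest, once we discard the irrelevant edges between large ascents. On this forest we must sum a product of vertex and edge weights. Summing out one leaf at a time does so in $O(|S|)$ operations.
\end{proof}

\begin{example}
For $w=7123546$ we have $|V_L|=|V_R|=4$. The set $K$ consists of two adjacent vertices $a$ and $b$, and $b$ is also adjacent to one large ascent on each side. At most one of $X$ and $Y$ is nonempty, and the sets $\{a\}$, $\{b\}$, $\{a,b\}$ give
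\[
c_w=2^8-2\,(2^5+2^4+2^3)=144,
\]
in agreement with \cite{BKPST}.
\end{example}

\begin{example}
Let $w$ be the identity, and let the Coxeter graph be a star with $d$ leaves. The terms in which $X\cup Y$ contains the center add up to $-2\cdot3^d$. Hence
\[
c_w=4^{d+1}+\sum_{k=1}^d(-1)^k\binom dk4^{d-k}(2^k+2)-2\cdot3^d=4^d+2^d.
\]
The case $d=3$ is the value $72$ found in \cite{BKPST} for $D_4$.
\end{example}

\section{The complexity of counting parabolic double cosets}\label{sec:complexity}

\subsection{Permutations built from tables}

Let $E$ be a nonempty set of cells in a $k\times l$ grid that meets every row and column. Put two ordered balls in each cell of $E$. Append a last row and a last column, with one ball in each new cell except their common corner. There are $n=2|E|+k+l\le4|E|$ balls. Assign them \emph{values} $1,\ldots,n$ by reading row by row, and \emph{positions} $1,\ldots,n$ by reading column by column, always in increasing order of indices. Let $w_E\in S_n$ send the position of each ball to its value.

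We index $2\times2$ matrices by $\{0,1\}$, and set
\[
M=\begin{pmatrix}4&-1\\-1&0\end{pmatrix},\qquad G=\begin{pmatrix}2&1\\1&1\end{pmatrix},
\]
\[
g(z_1,\ldots,z_d)=G(z_1,z_2)\cdots G(z_{d-1},z_d)\,G(z_d,0).
\]

\begin{lem}\label{lem:table}
We have $c_{w_E}=2^{k+l-2}Z(E)$, where
\[
Z(E)=\sum_{x,y\in\{0,1\}^E}\ \prod_{a\in E}M(x_a,y_a)\ \prod_{i=1}^kg(x|_{\mathrm{row}\ i})\ \prod_{j=1}^lg(y|_{\mathrm{column}\ j}).
\]
\end{lem}

\begin{proof}
Two balls with consecutive values give a left ascent if they share a row. Otherwise the first lies in the appended column and the second does not, so they give a descent. The same holds for positions, columns, and right ascents. A small ascent comes from two balls that are consecutive in both orders, so these balls share a cell. Thus $K$ is identified with $E$.

A row with $d$ cells of $E$ gives a component of $V_L$. It is a path of $2d$ vertices that alternate between small and large, starting with a small one. The appended row gives $l-1$ floats. Columns behave in the same way. In particular $K$ has no edges. In Theorem~\ref{thm:formula}, let $x$ and $y$ be the indicator functions of $X$ and $Y$. The small ascent $a$ contributes $M(x_a,y_a)$. A large left ascent contributes $1$ if it is adjacent to $X$ and $2$ otherwise, and similarly on the right. These are the factors $G$, together with $2^{k+l-2}$ from the floats.
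\end{proof}

\subsection{Exact counting in the symmetric group}

We use interpolation with powers of a transfer matrix, as in \cite{Va}, in the block form introduced by Curticapean \cite{Cu}.

Call the $2|E|$ occurrences of $G$ in $Z(E)$ \emph{slots}. If $\mathbf U$ assigns a matrix to each slot, let $Z(E;\mathbf U)$ be the result of multiplying each occurrence of $G$ on the left by its assigned matrix. This expression is linear in each of the assigned matrices. Put
\[
\Lambda=\begin{pmatrix}7&0\\0&-2\end{pmatrix},\qquad N=G\Lambda=\begin{pmatrix}14&-2\\7&-2\end{pmatrix}.
\]
The eigenvalues of $N$ are $6\pm5\sqrt2$. They are irrational, so $\Q[N]$ is a field of degree two. They have different absolute values, so no two powers of $N$ are proportional.

\begin{lem}\label{lem:stretch}
If $\mathbf U$ assigns powers $N^{h_1},N^{h_2},\ldots$ with all $h_i\ge0$, then $Z(E;\mathbf U)=Z(E')$ for an explicit set of cells $E'$ with $|E'|=|E|+\sum h_i$.
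\end{lem}

\begin{proof}
Suppose that $N^h$ is assigned to the slot that follows the cell $a$ in its row. Insert $h$ new columns just after the column of $a$, each with a single cell, located in the row of $a$. Summing over the $y$-variable of a new cell gives $\sum_yM(x,y)G(y,0)=\Lambda(x,x)$. Summing over the new $x$-variables then turns $G$ into $(G\Lambda)^hG$. Column slots are treated by inserting rows, and none of these insertions affects another slot.
\end{proof}

\begin{lem}\label{lem:simulate}
Let $H$ be a graph with $m\ge1$ edges, no isolated vertices, and maximum degree at most $\Delta$. Let $E$ be the support of its vertex--edge incidence matrix. There is an assignment $\mathbf U$ with $Z(E;\mathbf U)=16^m\,i(H)$, whose values come from a list of $\Delta+2$ matrices in $\Q[N]$ that depends only on $\Delta$.
\end{lem}

\begin{proof}
In a row or column with $d$ cells, assign $N^{-1}$ to every slot but the last, and some $U\in\Q[N]$ to the last. Since $N^{-1}G=\Lambda^{-1}$ is diagonal, the resulting factor vanishes unless its $d$ variables have a common value $z$. It then equals $\Lambda(z,z)^{1-d}\,(UG)(z,0)$. The space $\Q^2$ is one-dimensional over the field $\Q[N]$, so a suitable $U$ makes this any prescribed function $\{0,1\}\to\Q$.

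Choose the function $(-4)^{dz}$ for the row of a vertex of degree $d$, and $(-16)^z$ for the column of an edge. Because $M(x,y)=4\,(-4)^{-x-y}[xy=0]$ and $|E|=2m$, summing over the column variables gives
\[
Z(E;\mathbf U)=16^m\sum_{x\in\{0,1\}^{V(H)}}\ \prod_{vv'\text{ an edge}}\bigl(1-[x_v=x_{v'}=0]\bigr)=16^m\,i(H).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:complexity}(a)]
The problem is in $\#\mathrm P$ by Theorem~\ref{thm:lex}. For hardness, fix $\Delta$ and take $H$, $E$, $\mathbf U$ as in Lemma~\ref{lem:simulate}. Excluding isolated vertices is harmless, since each one doubles $i(H)$.

For $U=\alpha+\beta N\in\Q[N]$, the tensor $U^{\otimes b}$ is a linear function of the vector $(\alpha^b,\alpha^{b-1}\beta,\ldots,\beta^b)$. The vectors belonging to $N^0,\ldots,N^b$ form an invertible Vandermonde matrix, since no two of these powers are proportional. So, in time polynomial in $b$, we can find rational numbers $\theta_h$ with
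\begin{equation}\label{eq:interp}
U^{\otimes b}=\sum_{h=0}^b\theta_h\,(N^h)^{\otimes b}.
\end{equation}

Divide the $4m$ slots into at most $4m/b+\Delta+2$ blocks of size at most $b$, so that $\mathbf U$ is constant on each block. Apply \eqref{eq:interp} to every block, with the size of that block as the exponent. By multilinearity and Lemmas~\ref{lem:table} and~\ref{lem:stretch}, this writes $i(H)$ as an explicit linear combination of at most $(b+1)^{4m/b+\Delta+2}$ numbers $c_w$. Each of these permutations lies in some $S_n$ with $n\le4(2m+4mb)\le24bm$.

With $\Delta=3$ and $b=4m$ this is a polynomial-time reduction, so Theorem~\ref{thm:IS} gives $\#\mathrm P$-hardness. Next take $\Delta$ and $\delta$ from the second part of that theorem. An algorithm for $c_w$ with running time $O(2^{\varepsilon n})$ would, for fixed $b$, compute $i(H)$ in time
\[
(b+1)^{4m/b}\,2^{24\varepsilon bm}\,m^{O(1)}.
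\]
Since $m\le\Delta|V(H)|/2$, this is $O(2^{\delta|V(H)|})$ once we choose $b$ large and then $\varepsilon$ small.
\end{proof}

Since $w\in S_n$ has fewer than $2n$ tethers, it follows that under $\#\mathrm{ETH}$ the factor $2^\tau$ in Theorem~\ref{thm:formula} cannot be replaced by $2^{o(\tau)}|S|^{O(1)}$.

\subsection{Approximate counting in finite and affine groups}

Each condition in Theorem~\ref{thm:lex} concerns a connected subset of $K$ and its neighbors. Therefore
\begin{equation}\label{eq:factor}
c_w=\sum_T\ \prod_{R}a_R(T),
\end{equation}
where $T$ runs over the sets of large ascents and $R$ over the components of $K$, and where $a_R(T)$ counts the lex-minimal pairs with $T\subseteq I\cup J\subseteq T\cup R$. We regard each large ascent as a Boolean variable, so that $a_R$ depends only on the variables adjacent to $R$. By Proposition~\ref{prop:sign}, $a_R(T)$ is also the sum of $\sigma(I,J)$ over all pairs with $T\subseteq I\cup J\subseteq T\cup R$. If $R$ is a tree, it can thus be computed in polynomial time by summing out leaves.

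Call $R$ a \emph{raft} if it is a path, each of its vertices has at most two neighbors in $V_L$ and at most two in $V_R$, and no large ascent is adjacent to two of its vertices. In $S_n$ every component of $K$ is a raft. A raft depends only weakly on its neighbors.

\begin{lem}\label{lem:ratio}
If $R$ is a raft, then adding one element to $T$ multiplies $a_R(T)$ by a number in $[1,13/8]$.
\end{lem}

\begin{proof}
Let $|R|=m$. Record $I$ in the bottom row and $J$ in the top row of a zero-one array with columns $0,\ldots,m+1$. The four corners record the large ascents adjacent to $R$, with a zero where there is none. A \emph{run} is a maximal interval of ones in a row that meets neither end column. By Theorem~\ref{thm:lex}, two things are forbidden: a run on which the other row is all ones, and a bottom run $[a,b]$ such that the top row vanishes on $[a-1,b+1]$. Call an array \emph{admissible} if it has neither. Then $a_R(T)$ counts the admissible arrays with given corners.

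This count is unchanged by reversal. It is also unchanged by exchanging the rows, because the proof of Proposition~\ref{prop:sign} uses only the graph and $\sigma$ is symmetric. So it suffices to change the bottom left corner.

Fix the last column. Let $\alpha_m(i,j)$ be the count when column $0$ has bottom entry $i$ and top entry $j$. Let $\nu_l$ count the admissible arrays with $l+1$ columns, the given last column, and a zero in the bottom left corner. Put $d_m=\nu_0+\cdots+\nu_{m-1}$. If column $k$ has bottom entry zero, then an array is admissible exactly when its restrictions to $[0,k]$ and $[k,m+1]$ are. It follows that
\begin{equation}\label{eq:lower}
\alpha_m(0,0)\ge\nu_m,\qquad\alpha_m(0,1)\ge\nu_m+d_m.
\end{equation}
Here $\nu_m$ counts the arrays with a zero at the bottom of column $1$. The term $\nu_{m-k}$ of $d_m$ counts those with a bottom run $[1,k]$ and zeros above it.

We claim that $0\le\alpha_m(1,j)-\alpha_m(0,j)\le d_m$. Changing the corner from $1$ to $0$ has only one possible effect: it creates a bottom run $[1,k]$. If this destroys admissibility, then the top row is constant on $[1,k]$. If the top entries of columns $0$ and $k+1$ both vanish, the constant must be $0$, since otherwise there was already a forbidden top run. In the other cases it must be $1$. The array is therefore determined by $k$ and by its columns $k+1,\ldots,m+1$, which proves the claim.

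Finally, \eqref{eq:lower} gives $\nu_{m+1}=\alpha_m(0,0)+\alpha_m(0,1)\ge2\nu_m+d_m$, while $d_{m+1}=\nu_m+d_m$. Hence $5\nu_{m+1}-8d_{m+1}\ge2\nu_m-3d_m$. Starting from $d_0=0$, induction yields $8d_m\le5\nu_m$ for all $m$. Thus $d_m\le\frac58\alpha_m(0,j)$, as required.
\end{proof}

The next lemma is an instance of the correlation decay method of Weitz \cite{We} and of Bandyopadhyay and Gamarnik \cite{BG}. We make no attempt to optimize the exponent in the running time.

\begin{lem}\label{lem:decay}
Let $F$ be a product of positive rational-valued functions of Boolean variables. Suppose that each factor involves at most four variables, each variable occurs in at most two factors, and changing a variable from $0$ to $1$ multiplies each factor by a number in $[1,13/8]$. Then $Z=\sum_zF(z)$ can be computed deterministically, with relative error at most $\varepsilon$, in time polynomial in the input size and $1/\varepsilon$.
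\end{lem}

\begin{proof}
The hypotheses persist when a constant is substituted for a variable in any factor. We first estimate the probability $\pi$ that a given variable equals $1$ under the distribution $F/Z$. Let $a$ and $a'$ be the factors containing it, adding constant factors if necessary. Let $F_{ij}$ be obtained by substituting $i$ for the variable in $a$ and $j$ for it in $a'$, and let $Z_{ij}$ be the sum of $F_{ij}$ over the remaining variables. Then
\[
\pi=\frac{\rho}{1+\rho},\qquad\text{where}\quad\rho=\frac{Z_{10}}{Z_{00}}\cdot\frac{Z_{11}}{Z_{10}}.
\]
The first quotient is the expectation of $a(1,\cdot)/a(0,\cdot)$ under $F_{00}/Z_{00}$, and the second is the expectation of $a'(1,\cdot)/a'(0,\cdot)$ under $F_{10}/Z_{10}$. Each is the expectation of a function of at most three variables with values in $[1,13/8]$. In particular $\pi\ge1/2$.

By successive conditioning, the joint law of three variables is determined by $1+2+4$ probabilities of the same kind as $\pi$, for products with fewer variables. Suppose that these are replaced by numbers in $[0,1]$ with error at most $\delta$. Coupling one variable at a time shows that the joint law moves by at most $3\delta$ in total variation. The expectation stays in $[1,13/8]$ and moves by at most $15\delta/8$, so its logarithm also moves by at most $15\delta/8$. The derivative of $\pi$ with respect to $\log\rho$ is at most $1/4$. Hence $\pi$ moves by at most $15\delta/16$.

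Run this recursion to depth $h$, returning $1/2$ at the bottom. The error is at most $(15/16)^h$. There are $O(14^h)$ calls, and bit lengths grow by at most a constant factor per level. So error $\delta$ is reached in time polynomial in the input size and $1/\delta$.

Now let the variables be $z_1,\ldots,z_q$, and let $\pi_k\ge1/2$ be the probability that $z_k=1$ given $z_1=\cdots=z_{k-1}=1$. Then $Z=F(1,\ldots,1)/(\pi_1\cdots\pi_q)$, and it suffices to take $\delta=\varepsilon/(10q)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:complexity}(b)]
Since $c_w$ is multiplicative over direct factors of the Coxeter system, we may assume that $W$ is irreducible. By the classification, its Coxeter graph is a cycle or a tree with at most four leaves.

In the case of a tree, at most four vertices of $\Gamma_w$ come from branch vertices. Every component of $K$ avoiding them is a raft, and every other component has at most eight neighbors. Split \eqref{eq:factor} according to the states of these neighbors and of the large ascents at branch vertices. This gives a bounded number of positive sums. In each, the components that are not rafts contribute constants, which we compute exactly. The rest is approximated by Lemmas~\ref{lem:ratio} and~\ref{lem:decay}.

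In the case of a cycle, the identity is handled by the rational generating function in \cite[Section 4.5]{BKPST}. For any other $w$, either every component of $K$ is a raft and the lemmas apply, or $K$ is a path with $|S|-1$ vertices. In the latter case there are at most two large ascents, and we evaluate \eqref{eq:factor} exactly.
\end{proof}

\subsection{Approximate counting in general Coxeter groups}

\begin{proof}[Proof of Theorem~\ref{thm:complexity}(c)]
Let $H$ have vertex set $V$, $m\ge1$ edges, and no isolated vertices. Form a Coxeter graph by replacing each edge with $k$ paths of length two, and let $w$ be the identity. Fix $I\cap V$ and $J\cap V$, and choose the states of the $km$ midpoints uniformly at random.

Suppose that $I$ or $J$ misses both ends of some edge of $H$. Then any midpoint of that edge lying in $I\cap J$ violates Theorem~\ref{thm:lex}(i). So the pair is lex-minimal with probability at most $(3/4)^k$.

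Otherwise $I\cap V$ and $J\cap V$ are complements of independent sets, and every component of $I$ or of $J$ meets $V$. With probability at least $1-2m(3/4)^k$, every edge of $H$ has a midpoint in $I\setminus J$ and one in $J\setminus I$. In that event both conditions of Theorem~\ref{thm:lex} hold. Therefore
\[
\bigl|4^{-km}c_w-i(H)^2\bigr|\le4^{|V|}\cdot2m\,(3/4)^k,
\]
which is at most $1$ for a suitable $k=O(|V|)$.

It remains to recall why approximating $i(H)$ within a constant factor is $\mathrm{NP}$-hard. If $H$ has independence number $\alpha$, then replacing each vertex by $q$ nonadjacent copies gives a graph with between $2^{q\alpha}$ and $2^{q\alpha+|V|}$ independent sets. For $q=2|V|$ and $|V|$ large, an approximation to this number determines $\alpha$.
\end{proof}

\section{Parabolic double cosets in the classical Weyl groups}\label{sec:classical}

\subsection{Generating functions}

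For a polynomial $F$ in $r$ and $c$, put
\[
\EE F=\sum_{r,c\ge0}2^{-r-c-2}F(r,c).
\]
Thus $\EE(r^ic^j)=f_if_j$, where the $f_i$ are the ordered Bell numbers, given by $\sum f_iz^i/i!=1/(2-\ee^z)$. Recall that $u=t^2/(1-t)$, and define
\[
P_0=(1+ru)^{-c-1},\qquad P_1=(1-t)^{-c}\bigl(1+(r+\tfrac12)u\bigr)^{-c-1}.
\]
Let $Q_0$ and $Q_1$ be obtained from these by exchanging $r$ and $c$, and set $\Omega=P_1Q_1-P_0Q_1-P_1Q_0$.

\begin{thm}\label{thm:gf}
We have $p(S_n)=\EE[t^n]F_A$ and $p(B_n)=\EE[t^n]F_B$ for $n\ge1$, and $p(D_n)=\EE[t^n]F_D$ for $n\ge2$, where
\begin{align*}
F_A&=(1-t)^{-rc}\,(1+cu/2)^{-r-1}\,(1+ru/2)^{-c-1},\\
F_B&=(1-t)^{-2rc}\Bigl(P_1Q_1+\frac t{1-t}\,\Omega\Bigr),\\
F_D&=(1-t)^{-2rc}\Bigl(2\bigl(P_1-ct(2+t)P_0\bigr)\bigl(Q_1-rt(2+t)Q_0\bigr)\\
&\hspace{32mm}+t(P_1-2P_0)(Q_1-2Q_0)+u\,\Omega+2t^2P_0Q_0\Bigr).
\end{align*}
\end{thm}

Browning's formula for $p(S_n)$ also rests on inclusion--exclusion, applied to the conditions for a presentation to be maximal. The advantage of the sign $\sigma$ is that it can be read off from root systems. The weights $2^{-r-c-2}$ are a device from the enumeration of zero-one matrices \cite{CPS,MM}.

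\begin{proof}
For a face $F$, let $\Phi_F$ be the system of roots that vanish on it. By \eqref{eq:kilmoyer}, the components of $I\cap J$ in $\Gamma_w$ correspond to the irreducible components $Z$ of $\Phi_F\cap\Phi_{F'}$, where $(F,F')=(F_I,wF_J)$. Proposition~\ref{prop:sign} and Section~\ref{sub:faces} therefore give, for every finite $W$,
\begin{equation}\label{eq:orbits}
p(W)=\sum_{(F,F')}\ \prod_Z\bigl(1-[Z\text{ is a component of }\Phi_F]-[Z\text{ is a component of }\Phi_{F'}]\bigr).
\end{equation}
The sum has one term for each $W$-orbit of pairs of faces.

\smallskip
\emph{Type $A$.} Faces are ordered set partitions. Orbits of pairs correspond to tables of nonnegative integers with sum $n$ and no zero row or column. The components $Z$ correspond to the entries that are at least $2$. Such an entry gives a component of $\Phi_F$ when it is the only nonzero entry of its row, and a component of $\Phi_{F'}$ when it is the only one of its column.

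Expanding the product in \eqref{eq:orbits} amounts to \emph{marking} some rows and columns, with a factor $-1$ for each mark. A marked line has just one nonzero entry, which is at least $2$. No entry is used for two marks, so a marked row and a marked column meet in a zero.

Since $\sum_{k\ge i}\binom ki2^{-k-1}=1$ for every $i$, we may allow zero rows and columns, provided that a $k\times l$ table receives the weight $2^{-k-l-2}$. For fixed $n$ the resulting sum converges absolutely. Suppose that there are $r$ unmarked rows and $c$ unmarked columns. Their common cells contribute $(1-t)^{-rc}$. A marked row contributes $-cu/2$, and any number of marked rows can be placed in each of the $r+1$ gaps around the unmarked rows. This gives $(1+cu/2)^{-r-1}$. Marked columns are symmetric, and we obtain $F_A$.

\smallskip
\emph{Type $B$.} Each face contains a unique $x\in\Z^n$ whose nonzero values $|x_h|$ form an initial segment of the positive integers. The orbit of a pair $(x,y)$ is determined by the multiset of the $n$ points $\pm(x_h,y_h)$. We regard it as a table with cells in $\Z^2/\pm1$, where the cell $\pm(i,j)$ lies in row $|i|$ and column $|j|$. Row $0$ and column $0$ may be empty.

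A positive row with sum $m$ contributes a factor $A_{m-1}$ to $\Phi_F$, whereas row $0$ contributes $B_m$. A noncentral entry $a$ contributes $A_{a-1}$ to $\Phi_F\cap\Phi_{F'}$, whereas the central entry contributes $B_a$. By rank, a noncentral entry of row $0$ never gives a component of $\Phi_F$.

Treat the positive rows and columns as in type $A$, with $r$ and $c$ of them unmarked. Their common cells contribute $(1-t)^{-2rc}$. A marked column now has $2r+1$ available cells. So the marked columns and the noncentral cells of row $0$ together contribute $P_1$. If those cells are required to be zero, the contribution is $P_0$. Marked rows and column $0$ give $Q_1$ and $Q_0$ in the same way. The central entry gives a component of $\Phi_F$ exactly when it is nonzero and the rest of row $0$ vanishes. Thus a central entry $0$ gives $P_1Q_1$, and a central entry $a\ge1$ gives $t^a\Omega$. Summing over $a$ yields $F_B$.

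\smallskip
\emph{Type $D$.} The signs of the forms $x_i\pm x_j$ record precisely the weak order of the numbers $|x_i|$ and the signs of all coordinates, except for a coordinate whose absolute value is strictly smallest. Hence a face of type $D$ is either a face of type $B$ without exactly one zero coordinate, or a union of three faces of type $B$, on which that smallest coordinate is positive, zero, and negative. Give weight $-1$ to the faces of type $B$ with exactly one zero coordinate, and weight $1$ to the others. Every face of type $D$ then has total weight $1$.

Rewrite \eqref{eq:orbits} as a sum over all pairs, each weighted by the reciprocal of its orbit size. The stabilizer in $D_n$ and the vanishing roots of $D_n$ are the same at all points of a face of type $D$. We may therefore sum instead over the $D_n$-orbits of pairs of faces of type $B$, with the above weights. A table represents two such orbits if its central entry is zero, since its stabilizer in $B_n$ then lies in $D_n$. Otherwise it represents one.

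The root systems are as before, with $D_m$ in place of $B_m$. Here $D_1$ is empty, $D_2=A_1\times A_1$, and $D_m$ is irreducible for $m\ge3$. We separate four cases according to the central entry $a$, omitting the common factor $(1-t)^{-2rc}$.
\begin{itemize}
\item Let $a=0$. The tables in which row $0$ has sum $1$ account for $ctP_0$, and their sign is reversed. There is also one new kind of mark: if row $0$ consists of a single entry $2$, then that entry gives a component of $D_2$. When it is used for this mark its column must be unmarked, so it adds $-ct^2P_0$. The total is $2(P_1-ct(2+t)P_0)(Q_1-rt(2+t)Q_0)$.
\item Let $a=1$. Row $0$ has sum $1$ exactly when its other entries vanish, so we get $t(P_1-2P_0)(Q_1-2Q_0)$.
\item Let $a=2$. Let $\chi$ and $\chi'$ indicate whether the rest of row $0$ and the rest of column $0$ vanish. The center gives two components, with total factor $(1-\chi-\chi')^2=1-\chi-\chi'+2\chi\chi'$. We get $t^2(\Omega+2P_0Q_0)$.
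\item Let $a\ge3$. As in type $B$, we get $t^a\Omega$.
\end{itemize}
Adding these contributions yields $F_D$.
\end{proof}

\begin{example}
Using $f_0,\ldots,f_4=1,1,3,13,75$, we find
\[
p(S_4)=167,\quad p(B_2)=27,\quad p(B_3)=363,\quad p(D_2)=9,\quad p(D_3)=167,\quad p(D_4)=3037.
\]
The values for $D_2$ and $D_3$ agree with the isomorphisms $D_2\cong S_2\times S_2$ and $D_3\cong S_4$.
\end{example}

\subsection{Asymptotic expansions}

The three generating functions have a common form, to which the following lemma applies.

\begin{lem}\label{lem:asymptotic}
Let $\gamma\in\{1,2\}$, and let $\Psi(x,y,t)$ be holomorphic for $|x|,|y|<3$ and $|t|<1/10$. There are constants $\beta_l$ such that, for every $q\ge1$,
\[
\EE[t^n]\,\ee^{\gamma rct}\,\Psi(rt,ct,t)=\frac{\gamma^nn!}{4\lambda^{2n+2}}\Bigl(\sum_{l<q}\beta_ln^{-l}+O(n^{-q})\Bigr).
\]
With $\xi=\lambda/\gamma$ and $\eta=\lambda^2/\gamma$, we have $\beta_0=\Psi$ and $\beta_1=\eta\Psi_t-\xi^2\Psi_{xy}$, both evaluated at $(\xi,\xi,0)$.
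\end{lem}

\begin{proof}
Write $\Psi=\sum\psi_{ijk}x^iy^jt^k$ and $d=i+j+k$. The left side equals
\[
\sum_{d\le n}\psi_{ijk}\,\gamma^{n-d}\,\frac{f_{n-j-k}\,f_{n-i-k}}{(n-d)!}.
\]
The function $1/(2-\ee^z)$ has a simple pole at $\lambda$ and no other pole in $|z|\le9\lambda$. Hence $f_m=\theta_m\,m!/(2\lambda^{m+1})$ with $\theta_m=1+O(9^{-m})$. After division by $\gamma^nn!/(4\lambda^{2n+2})$, the term indexed by $(i,j,k)$ becomes
\[
\psi_{ijk}\,\xi^{i+j}\eta^k\,\theta_{n-j-k}\,\theta_{n-i-k}\,R_{ijk},\qquad R_{ijk}=\frac{(n)_d}{(n)_{i+k}\,(n)_{j+k}},
\]
where $(n)_d=n(n-1)\cdots(n-d+1)$.

We have $R_{ijk}\le1/(n)_k\le(\ee/n)^k$, and $\xi,\eta<1$. Cauchy's estimate gives $\psi_{ijk}=O(2^{-i-j}20^k)$. So the term is $O(2^{-i-j}(20\ee/n)^k)$, uniformly. With total error $O(n^{-q})$, we may thus discard the terms with $k\ge q$ or $d>n^{1/3}$, and replace the factors $\theta$ by $1$ in the others.

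In terms of $z=1/n$,
\[
R_{ijk}=z^k\,\frac{\prod_{h<d}(1-hz)}{\prod_{h<i+k}(1-hz)\,\prod_{h<j+k}(1-hz)}.
\]
This function is holomorphic and bounded by an absolute constant on $|z|\le(d+1)^{-2}$. Its Taylor coefficients $R_{ijk}^{(l)}$ are therefore $O((d+1)^{2l})$. For $d\le n^{1/3}$ and large $n$, its remainder after $q$ terms is $O((d+1)^{2q}n^{-q})$. These bounds are summable against $2^{-i-j}$. We may thus expand term by term and then drop the restriction on $d$, again with error $O(n^{-q})$. This proves the expansion, with
\[
\beta_l=\sum_{k\le l}\ \sum_{i,j\ge0}\psi_{ijk}\,\xi^{i+j}\eta^k\,R_{ijk}^{(l)}.
\]
The values of $\beta_0$ and $\beta_1$ follow from $R_{ij0}=1-ijz+O(z^2)$ and $R_{ij1}=z+O(z^2)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:asymptotics}]
In each of $F_A$, $F_B$, $F_D$, the coefficient of $t^n$ is a polynomial of degree at most $n$ in each of $r$ and $c$. It is found in polynomial time by multiplying a bounded number of truncated binomial series. Replacing $r^ic^j$ by $f_if_j$ then gives $p(W_n)$.

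For the expansion, take $\gamma=1$ in type $A$ and $\gamma=2$ in types $B$ and $D$. With $x=rt$ and $y=ct$,
\[
(1-t)^{-\gamma rc}=\ee^{\gamma rct}\exp\Bigl(\gamma xy\,\frac{-\log(1-t)-t}{t^2}\Bigr),\qquad
P_0=\exp\Bigl(-\frac{y+t}{t}\log\Bigl(1+\frac{xt}{1-t}\Bigr)\Bigr).
\]
The singularities at $t=0$ are removable, and the remaining factors have the same form. So each of $F_A,F_B,F_D$ equals $\ee^{\gamma rct}\Psi(rt,ct,t)$ for a function $\Psi$ as in Lemma~\ref{lem:asymptotic}. At $t=0$, with $x$ and $y$ fixed, $P_0$ becomes $\ee^{-xy}$ and $P_1$ becomes $\ee^{y-xy}$. The three functions $\Psi(x,y,0)$ are therefore
\[
\ee^{-xy/2},\qquad\ee^{x+y-xy},\qquad2\,\ee^{-xy}(\ee^x-2x)(\ee^y-2y).
\]
Evaluating them at $x=y=\lambda/\gamma$, and using the group orders $n!$, $2^nn!$, and $2^{n-1}n!$, gives $C_A$, $C_B$, and $C_D$. The other constants are $\mu_l=\beta_l/\beta_0$.

In type $A$, expanding one step further gives
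\[
\log\Psi=-\frac{xy}2+t\Bigl(\frac{xy(x+y)}8-\frac{2xy}3-\frac{x+y}2\Bigr)+O(t^2).
\]
Hence
\[
\mu_1=\lambda^2\Bigl(\frac{\lambda^3}4-\frac{2\lambda^2}3-\lambda\Bigr)-\lambda^2\Bigl(\frac{\lambda^2}4-\frac12\Bigr),
\]
which is the stated value.
\end{proof}

\begin{remark}
The number $p(W)$ is multiplicative over irreducible factors. In the dihedral group of order $2m$ with $m\ge3$, Theorem~\ref{thm:formula} gives $c_w=6$ in length $0$, $c_w=2$ in length $m-1$, $c_w=1$ in length $m$, and $c_w=4$ otherwise. Thus $p(I_2(m))=8m-5$. Among irreducible finite Coxeter groups this leaves $E_6$, $E_7$, $E_8$, $F_4$, $H_3$, and $H_4$. For these, \eqref{eq:orbits} is a finite sum, which we have not evaluated.
\end{remark}

\end{document}
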